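\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\g{\mathfrak{g}}
\def\so{\mathfrak{so}}
\def\Wedge{\bigwedge\nolimits}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{The structure of half-spin varieties and Pl\"ucker varieties}
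\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a point of the infinite half-spin representation has a non-dense orbit if and only if it is a finite sum of forms multiplied by exponentials of two-forms, and we parametrise all irreducible stable subvarieties. The non-dense orbits in the dual infinite wedge come from the same expressions. As a consequence, a spinor or an alternating tensor of any degree either is a component of a short sum of low-order derivatives of pure spinors, or can be contracted and projected to every tensor of a given size. We also determine which half-spin varieties and Pl\"ucker varieties lie in a secant variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose of this paper and main theorems}

A \emph{half-spin variety} is a family of closed subvarieties of the half-spin representations of the groups $\Spin(2n)$ that is preserved by these groups and by the contraction and multiplication maps relating different $n$. Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST} introduced these families, modelled on the \emph{Pl\"ucker varieties} in exterior powers of \cite{DE}, and proved that each is cut out by pullbacks of finitely many equations. This does not tell us what the varieties are, and the problem of finding a structure theory for them is raised in \cite[\S1.2]{CDEST}.

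In this paper we solve that problem. Every half-spin variety other than the ambient space is built from pure spinors by differentiating and taking joins. Pure spinors also turn out to govern all Pl\"ucker varieties, although no quadratic form enters their definition.

We work over an algebraically closed field $K$ of characteristic $0$. Let $\Lambda$ be the algebra of all formal sums $\sum_I x_Ie_I$, where $I$ runs over the finite subsets of $\N=\{1,2,\ldots\}$ and $e_I$ is the ordered exterior product of the $e_i$ with $i\in I$. A \emph{$d$-form} is a possibly infinite sum of this kind in which all $I$ have size $d$. The even part $\Lambda^+$ is the inverse half-spin representation of $\Spin(V_\infty)$, denoted $(\Wedge^+_\infty E_\infty)^*$ in \cite{CDEST}. An \emph{exponential polynomial} is a finite sum
\[
  u_1\wedge\exp(q_1)+\cdots+u_r\wedge\exp(q_r),
\]
where the $u_i\in\Lambda$ have bounded degree and the $q_i$ are $2$-forms.

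\begin{theorem}\label{thm:A}
The $\Spin(V_\infty)$-orbit of $x\in\Lambda^+$ fails to be Zariski dense in $\Lambda^+$ if and only if $x$ is an exponential polynomial.
\end{theorem}

To describe the subvarieties themselves, let $u$ be an even polynomial in finitely many graded-commutative variables of positive degrees. Let $\Osc(u)$ be the smallest closed $\Spin(V_\infty)$-stable subset of $\Lambda^+$ containing all values of $u$ on forms of those degrees. For instance, $\Osc(1)$ is the cone over the isotropic Grassmannian.

\begin{theorem}\label{thm:B}
The irreducible closed $\Spin(V_\infty)$-stable subsets $X\subsetneq\Lambda^+$ are precisely the sets
\[
  X=\overline{\bigcup_{b\in B}\big(\Osc(u_1(b))+\cdots+\Osc(u_r(b))\big)},
\]
where $B$ is an irreducible finite-dimensional affine variety and the $u_i$ are even polynomials with coefficients in $K[B]$. If $X$ is an orbit closure, then one can take $B$ to be a point.
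\end{theorem}

We turn to finite dimensions. A \emph{pure spinor} in $\Wedge W$ is a scalar multiple of an element $w_1\wedge\cdots\wedge w_k\wedge\exp(q)$ with $w_i\in W$ and $q\in\Wedge^2W$. An operator on $\Wedge W$ has \emph{order at most $r$} if it is a linear combination of products of at most $r$ multiplications with vectors and contractions with linear forms. We say that $x\in\Wedge^+W$, respectively $x\in\Wedge^pW$, has \emph{osculating rank at most $r$} if it is the even component, respectively the degree-$p$ component, of
\[
  c_1\psi_1+\cdots+c_r\psi_r
\]
for pure spinors $\psi_i$ and operators $c_i$ of order at most $r$. No closure is taken here.

An \emph{$m$-minor} of $x\in\Wedge^+K^n$ is the image of a $\Spin(2n)$-translate of $x$ under the projection to $\Wedge^+K^m$. An $m$-minor of $x\in\Wedge^pW$ is an element of $\Wedge^mK^{2m}$ obtained by contracting $x$ with $p-m$ linear forms and then applying a linear map $W\to K^{2m}$.

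\begin{theorem}\label{thm:C}
For every $m$ there exists an $r$, independent of $n$, $p$ and $W$, such that every $x$ in $\Wedge^+K^n$, respectively in $\Wedge^pW$, satisfies at least one of the following:
\begin{enumerate}
\item $x$ has osculating rank at most $r$;
\item every element of $\Wedge^+K^m$, respectively of $\Wedge^mK^{2m}$, is an $m$-minor of $x$.
\end{enumerate}
In particular, the osculating rank is bounded on every half-spin variety and on every Pl\"ucker variety other than the ambient one.
\end{theorem}

Conversely, for fixed $r$ and large $m$ the two alternatives exclude each other, by the dimension count in \S\ref{ss:osc}. Our last theorem characterises the subvarieties of secant varieties. Following \cite{DE}, a Pl\"ucker variety is called \emph{bounded} if its instance in $\Wedge^2W$ is a proper subset for some $W$.

\begin{theorem}\label{thm:D}
A Pl\"ucker variety is contained in some secant variety of the Grassmannian if and only if it is bounded. For a half-spin variety $(X_n)_n$ the following are equivalent:
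\begin{enumerate}
\item it is contained in some secant variety of the isotropic Grassmannian;
\item $\dim X_n=O(n^2)$;
\item some product of a $1$-form and a $3$-form does not belong to it.
\end{enumerate}
\end{theorem}

We also show that $\dim X_n$ is eventually a polynomial in $n$ unless $X$ is the ambient space (Corollary~\ref{cor:dim}), and that a hyperplane section of a Grassmannian or spinor variety that is singular in bounded codimension has bounded osculating rank (Corollary~\ref{cor:sing}). Our proofs do not give explicit values for the constants.

\subsection{Relations to the literature}

Topological Noetherianity was proved for bounded Pl\"ucker varieties by Draisma and Eggermont \cite{DE}, for all Pl\"ucker varieties by Nekrasov \cite{Nek}, and for half-spin varieties in \cite{CDEST}. The first two papers place a Pl\"ucker variety inside the zero set of pullbacks of Pfaffians or hyper-Pfaffians. Theorems~\ref{thm:C} and~\ref{thm:D} give decompositions for the points of these zero sets. The smallest case was known in a sharp form: decomposable tensors are recognised by their minors in $\Wedge^2K^4$ \cite{KPRS}, and pure spinors by their minors in $\Wedge^+K^4$ \cite[\S6]{CDEST}. A related reduction to four modes appears in \cite{HJKSY}, in the language of fermionic Gaussian states. For recent lower bounds on the number of pure spinors needed to express particular spinors, see \cite{RS,WWLL}.

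For tensors of a \emph{fixed} degree there is a well-developed structure theory. A nontrivial functorial closed condition forces bounded strength \cite{BDE}, tensors of high strength are universal \cite{KZ,BDDE}, and $\GL$-varieties are unirational over a finite-dimensional base \cite{BDES}. Polynomials with a singular locus of bounded codimension have bounded strength \cite{Sch,AH}. These theorems are the models for ours. Their constants depend on the degree, whereas here the degree is unbounded, and the exponentials have no counterpart in fixed degree.

The first part of our proof, \S\ref{s:local}, uses known techniques: the elimination argument of \cite[\S4]{CDEST}, and the shift theorem of \cite{BDES}, which rests on Draisma's method \cite{Dra}. Together they parametrise an open part of a stable subvariety by a formal power series in finitely many forms. The new step is to show that this series is an exponential polynomial. For this we realise differential operators on the series by contractions along graphs, somewhat in the spirit of the gadget constructions for matchgates \cite{Val}.

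\subsection{Organisation of this paper}

In \S\ref{s:setup} we set up notation that covers spinors and alternating tensors at once. In \S\ref{s:local} we construct the power series just mentioned. In \S\ref{s:exp} we find and solve its differential equations, which proves Theorem~\ref{thm:A} and its analogue for the dual infinite wedge (see Theorem~\ref{thm:main}). Theorem~\ref{thm:B} is proved in \S\ref{s:class}, and Theorems~\ref{thm:C} and~\ref{thm:D} in \S\ref{s:appl}.

\section{Spin representations, exterior powers and their limits}\label{s:setup}

In this section we fix a common model for the two kinds of representations. For the standard facts on spinors that we use, see \cite{Che} and \cite[\S\S2--3]{CDEST}.

\subsection{The exterior algebra}

From now on we omit the sign $\wedge$. Let $\partial_i$ be the odd derivation of $\Lambda$ with $\partial_ie_i=1$ and $\partial_ie_j=0$ for $j\neq i$. For a finite set $A\subseteq\N$, let $\Lambda_A$ be the subalgebra generated by the $e_i$ with $i\in A$, and let $\pi_A:\Lambda\to\Lambda_A$ set all other variables to zero. A subscript $n$ stands for $A=[n]=\{1,\ldots,n\}$. Elements of $\bigcup_n\Lambda_n$ are called \emph{finitary}. The operators $e_i,\partial_i$ with $i\in A$ span a quadratic space $V_A$ and generate its Clifford algebra, and $\Lambda_A$ is the spin representation of $\Spin(V_A)$.

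\subsection{The two cases}\label{ss:cases}

We give each variable a \emph{charge}. In the \emph{spin case}, $e_i$ has charge $1\in\Z/2\Z$. In the \emph{Pl\"ucker case}, $e_i$ has charge $(-1)^i\in\Z$. Charge is additive in products. Elements of charge $0$, and index sets $I$ for which $e_I$ has charge $0$, are called \emph{neutral}. We write $[y]_0$ for the neutral part of $y$, and $S\subseteq\Lambda$ and $S_A\subseteq\Lambda_A$ for the spaces of neutral elements.

The \emph{type} of a monomial $e_I$ records how many factors of each charge it has. It is the degree in the spin case and a bidegree in the Pl\"ucker case. A \emph{form of type $\tau$} is a possibly infinite linear combination of monomials of type $\tau$.

Let $L_A$ be the group of charge-preserving invertible linear substitutions of the $e_i$ with $i\in A$. Let $G_A\subseteq K^*\cdot\Spin(V_A)$ be the connected group generated by $K^*$, by $L_A$, and by the operators
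\[
  1+te_ie_j\quad\text{and}\quad 1+t\partial_i\partial_j
  \qquad(t\in K,\ \{i,j\}\subseteq A\text{ a neutral pair}).
\]
It acts on $\Lambda$ through the Clifford algebra and preserves charges. Write $\g_A$ for its Lie algebra, and set $G:=\bigcup_AG_A$ and $\g:=\bigcup_A\g_A$.

In the spin case $S=\Lambda^+$ and $G=K^*\cdot\Spin(V_\infty)$. The scalars do not affect which closed sets are stable. Indeed, for large $i$ the element $e_i\partial_i-\frac12\in\so(V_\infty)$ acts on a given polynomial in the $x_I$ as a nonzero multiple of the Euler derivation.

In the Pl\"ucker case, let $W_A$ have basis $(w_i)_{i\in A}$, let $A^-$ be the set of odd numbers in $A$, and put $p:=|A^-|$. With suitable signs, $e_I\mapsto\pm w_{I\triangle A^-}$ is an isomorphism of Clifford modules $\Lambda_A\to\Wedge W_A$ that exchanges multiplication and contraction for odd $i$. It takes $S_A$ to $\Wedge^pW_A$ and $G_A$ to $K^*\cdot\GL(W_A)$. Setting $e_i$ to zero becomes, up to sign, the projection along $w_i$ if $i$ is even, and the contraction with the $i$-th dual basis vector if $i$ is odd. Thus $S$ is the dual infinite wedge of \cite{DE}.

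\subsection{\texorpdfstring{$G$}{G}-varieties}

We regard $S$ as the spectrum of the polynomial ring $K[S]$ in the coordinates $x_I$ with $I$ neutral. Points are $K$-points unless we specify another field.

\begin{definition}
A \emph{$G$-variety} is a closed, reduced, $G$-stable subscheme $X\subseteq S$. It is \emph{proper} if $X\neq S$. We write $I(X)$ for its ideal and put $X_A:=X\cap S_A$.
\end{definition}

Each half-spin variety and each Pl\"ucker variety has a limit, which is a $G$-variety $X$ whose finite levels $X_A$ are the given varieties; see \cite[\S5]{CDEST} and \cite[\S4]{DE}.

\begin{lemma}\label{lm:ops}
A $G$-variety $X$ is mapped into itself by every charge-preserving linear substitution in finitely many variables, invertible or not; by $\partial_i\partial_j$ for every neutral pair; and by every $\pi_A$. In particular, $X_A=\pi_A(X)$.
\end{lemma}

\begin{proof}
The first two kinds of maps are limits of elements of some $G_N$. For the third, if $f\in K[S_N]$ and $A\subseteq[N]$, then $f\circ\pi_A$ is also the composition of $f$ with the substitution that kills the $e_i$ with $i\in[N]\setminus A$.
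\end{proof}

The same proof applies to closed subsets of $S^r$, for the diagonal action of $G$ or for its action on a single factor.

\begin{theorem}[{\cite[Theorem 1.1]{CDEST}, \cite[Theorem 2]{Nek}}]\label{thm:noeth}
In both cases, every descending chain of $G$-varieties stabilises.
\end{theorem}

It follows that every $G$-variety is a finite union of irreducible $G$-varieties. Indeed, suppose that $f_1f_2\in I(X)$. The components of $X_N$ are stable under the connected group $G_N$, so $(g_1f_1)(g_2f_2)\in I(X)$ for all $g_1,g_2\in G$. Hence a reducible $G$-variety is a union of two smaller $G$-varieties.

\subsection{Osculating varieties}\label{ss:osc}

Let $\Lambda_A^{\leq r}$ be the space of elements of degree at most $r$, and define
\[
  O_A^r:=\Spin(V_A)\cdot\Lambda_A^{\leq r}
  =\overline{\{u\exp(q)\mid u\in\Lambda_A^{\leq r},\ q\in\Lambda_A\text{ a $2$-form}\}}.
\]
The middle set is closed because $\Lambda_A^{\leq r}$ is stable under the parabolic subgroup that fixes the line $K\cdot1$. It equals the right-hand set because the big cell is dense. The second description shows that $\pi_A(O^r_{A'})=O^r_A\subseteq O^r_{A'}$ for $A\subseteq A'$.

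For $x\in S_A$, let $\kappa(x)$ be the least $r$ such that $x=[y_1+\cdots+y_r]_0$ with all $y_i\in O_A^r$. This number does not depend on $A$, is $G$-invariant, and does not increase under the maps $\pi_A$. The set $O_A^r$ consists of the elements $c\psi$ with $c$ of order at most $r$ and $\psi\in\Lambda_A$ an even pure spinor, and every odd pure spinor is the image of an even one under an element of $V_A$. Hence the osculating rank of $x$ is $\kappa(x)$ or $\kappa(x)-1$, and we may work with $\kappa$ throughout.

The set of $x\in S_n$ with $\kappa(x)\leq r$ has dimension at most
\begin{equation}\label{eq:dim}
  r\bigg(\binom n2+\sum_{j=0}^r\binom nj\bigg),
\end{equation}
whereas $\dim S_n\geq2^n/(n+1)$. So for large $n$ this set is not dense in $S_n$.

\section{The local structure of a proper \texorpdfstring{$G$}{G}-variety}\label{s:local}

\subsection{Statement}

Let $n\geq0$ and let $\tau=(\tau_1,\ldots,\tau_s)$ be a list of types of positive degree. We write $P_n^\tau$ for the affine scheme of tuples $\omega=(\omega_1,\ldots,\omega_s)$, where $\omega_a$ is a form of type $\tau_a$ in the variables $e_i$ with $i>n$.

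For a commutative $K$-algebra $C$, let $\cR(C)$ be the ring of formal power series over $C$ in graded-commutative variables $e_1,\ldots,e_n,z_1,\ldots,z_s$, where $z_a$ has the degree and the charge of $\tau_a$. Substituting $\omega_a$ for $z_a$ in a series $H$ gives a well-defined element $H(\omega)$ of the exterior algebra. If $C=K[B]$, we write $H(b;\omega)$ for its value at $b\in B$.

\begin{proposition}\label{prop:local}
Let $X$ be a proper irreducible $G$-variety. There exist integers $n,d$, a polynomial $h\in K[S_n]\setminus I(X)$, an irreducible finite-dimensional affine variety $B$, a list $\tau$, and a neutral series $F\in\cR(K[B])$ with the following properties.
\begin{enumerate}
\item The map $(b,\omega)\mapsto F(b;\omega)$ is an isomorphism $B\times P_n^\tau\to X[1/h]$.
\item Let $x$ be a point of $X[1/h]$ over any extension field of $K$. A tangent vector $v\in T_xX$ without terms of degree at most $d$ is zero.
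\end{enumerate}
\end{proposition}

\subsection{Eliminating the coordinates of high degree}

The next lemma adapts the argument of \cite[\S4]{CDEST} to both cases.

\begin{lemma}\label{lm:elim}
There exist $d$ and $h_0\in K[S_d]\setminus I(X)$ such that $K[X][1/h_0]$ is generated by $1/h_0$ and the $x_J$ with $|J|\leq d$.
\end{lemma}

\begin{proof}
Take a nonzero $f\in I(X)$ of least degree. Among the coordinates occurring in $f$, choose $x_I$ with $|I|$ maximal. Then $h_0:=\partial f/\partial x_I$ is not in $I(X)$. Choose an even $d$ with $f\in K[S_d]$.

Neutral sets have even size. Let $k>d$ be even, and let $R\subseteq K[X][1/h_0]$ be generated by $1/h_0$ and the $x_J$ with $|J|<k$. By induction it suffices to show that $R$ contains all $x_J$ with $|J|=k$.

Partition $[k]\setminus I$ into neutral pairs. For such a pair, $\partial_i\partial_j\in\g$ acts on $K[S]$ as the derivation that sends $x_J$ to $\pm x_{J\cup\{i,j\}}$ if $i,j\notin J$, and to $0$ otherwise. Apply all these derivations to $f$. A coordinate with at least $k$ indices can arise only when they all act on the same factor $x_J$, where $|J|=|I|$ and $J$ is disjoint from $[k]\setminus I$. This forces $J=I$. Hence $I(X)$ contains $\pm h_0x_{[k]}$ plus a polynomial in coordinates with fewer than $k$ indices, and so $x_{[k]}\in R$.

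For distinct $i,j$ of the same charge, $e_i\partial_j\in\g$ acts as a derivation that, up to sign, replaces the index $i$ by $j$. Its extension to $K[X][1/h_0]$ preserves $R$. Repeated replacements lead from $[k]$ to any neutral set of size $k$.
\end{proof}

\subsection{Shifting}

Let $L_{>n}$ be the union of the groups $L_A$ with $A\cap[n]=\emptyset$. We call an $L_{>n}$-scheme \emph{standard} if it is isomorphic to $B\times P_n^\tau$ for a finite-dimensional affine variety $B$ with trivial action.

Let $n'\geq n$. Expanding a form $\omega_a$ in the variables $e_{n+1},\ldots,e_{n'}$ splits it into one form $\omega_a'$ of the same type, finitely many forms of lower positive degree, and finitely many scalars, where the new forms involve only the $e_i$ with $i>n'$. So a standard $L_{>n}$-scheme is also a standard $L_{>n'}$-scheme.

The following is the shift theorem of \cite{BDES} in the form that we need. We include the proof because we use two charges and must keep track of the types.

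\begin{lemma}\label{lm:shift}
Let $Y$ be an integral, closed, $L_{>n}$-stable subscheme of $B\times P_n^\tau$. There exist $n'\geq n$ and a nonzero $L_{>n'}$-invariant function $h$ on $Y$ such that $Y[1/h]$ is a standard $L_{>n'}$-scheme.
\end{lemma}

\begin{proof}
We use induction on the multiset of degrees of the $\tau_a$. These multisets are well-ordered by comparing multiplicities from the highest degree downwards. For $s=0$ there is nothing to prove. Otherwise, assume that $\tau_s$ has maximal degree, and let $Y'$ be the closure of the image of $Y$ under forgetting $\omega_s$. If $Y=Y'\times P_n^{\tau_s}$, apply the induction hypothesis to $Y'$.

If not, write $y_I$ for the coordinates of $\omega_s$, and choose a nonzero polynomial $f$ in the $y_I$, with coefficients in $K[Y']$, that vanishes on $Y$ and has least degree. Some $y_I$ occurs in $f$, and $h:=\partial f/\partial y_I$ is nonzero on $Y$. Let $n'\geq n$ bound all indices in a polynomial representing $f$.

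Let $I'$ be a set of indices greater than $n'$ of the same type as $I$, and choose a charge-preserving bijection $i\mapsto i'$ from $I$ to $I'$. Apply the derivations $e_i\partial_{i'}$, $i\in I$, to $f$. A coordinate of $\omega_s'$ arises only when they all act on the same factor $y_I$. So the result is $\pm hy_{I'}$ plus terms not involving $\omega_s'$.

Forgetting $\omega_s'$ and adding $1/h$ to the scalars therefore gives an equivariant closed embedding of $Y[1/h]$ into a standard $L_{>n'}$-scheme with one form fewer in the top degree. The induction hypothesis applies to this embedding.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

By Lemma~\ref{lm:elim}, the functions $1/h_0$ and $x_J$ with $|J|\leq d$ embed $X[1/h_0]$ as a closed subscheme of a standard $L_{>d}$-scheme. Lemma~\ref{lm:shift} gives an $n\geq d$ and an $L_{>n}$-equivariant isomorphism
\[
  \varphi:B\times P_n^\tau\to X[1/h],
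\]
where $h$ is an $L_{>n}$-invariant multiple of $h_0$. Invariance under diagonal substitutions allows us to take $h\in K[S_n]$. Property (2) holds because a derivation of $K[X][1/h_0]$ that vanishes on all $x_J$ with $|J|\leq d$ is zero.

It remains to express $\varphi$ by a power series. Write $\varphi=\sum_{I\subseteq[n]}\sum_\sigma e_I\varphi_{I,\sigma}$, where $\varphi_{I,\sigma}$ is an equivariant morphism to the forms of type $\sigma$ in the $e_i$ with $i>n$. Fix a monomial $e_J$ of type $\sigma$ in these variables. By equivariance under diagonal substitutions, its coefficient in $\varphi_{I,\sigma}$ is a $K[B]$-linear combination of products of coordinates
\[
  (\omega_{a_1})_{J_1}\cdots(\omega_{a_k})_{J_k},\qquad J=J_1\sqcup\cdots\sqcup J_k.
\]
That coefficient is unchanged by the signed average over the charge-preserving permutations of $J$. This average turns the displayed product into a multiple of the coefficient of $e_J$ in $\omega_{a_1}\cdots\omega_{a_k}$. Since $L_{>n}$ is transitive on the monomials of type $\sigma$, it follows that $\varphi_{I,\sigma}$ is a $K[B]$-linear combination of products $\omega_{a_1}\cdots\omega_{a_k}$ of type $\sigma$. Summing over $I$ and $\sigma$ gives $F$.\qed

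\begin{corollary}\label{cor:dim}
In the spin case, if $X$ is a nonempty proper $G$-variety, then $\dim X_N$ is a polynomial in $N$ for $N\gg0$.
\end{corollary}

\begin{proof}
We may assume that $X$ is irreducible, and then so is $X_N=\pi_N(X)$. For $N\geq n$, take fixed points of the diagonal substitutions in $L_{>N}$ on both sides of Proposition~\ref{prop:local}(1). This gives $\dim X_N=\dim B+\sum_a\binom{N-n}{\deg z_a}$.
\end{proof}

\section{Exponential polynomials}\label{s:exp}

In this section we prove the central result of the paper. Its first part, in the spin case, is Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
The following hold in both cases.
\begin{enumerate}
\item The $G$-orbit of $x\in S$ is not dense if and only if $x$ is the neutral part of an exponential polynomial.
\item The function $\kappa$ is bounded on the finitary points of any proper $G$-variety.
\end{enumerate}
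\end{theorem}

The strategy is as follows. We perturb the forms $\omega_a$ by monomials in new variables and then contract these variables in pairs. If the pairs form a connected graph, the net effect is to differentiate $F$ with respect to the $z_a$. So the neutral derivatives of $F$ give tangent vectors to $X$, and Proposition~\ref{prop:local}(2) confines them to a finite-dimensional space. Moreover, each independent cycle in the graph lets us leave one pair uncontracted, which raises the degree of the tangent vector by $2$. Forms of degree at least $4$ create many cycles, and this prevents them from appearing in an exponent.

\subsection{Differentiating by contraction along a graph}\label{ss:graph}

Fix $n$, $\tau$ and a field $\Omega\supseteq K$. Given indices $a_1,\ldots,a_k\in[s]$, not necessarily distinct, choose monomials $\mu_v$ of type $\tau_{a_v}$ in pairwise disjoint sets of variables $e_i$ with $i>n$. Define $\nu\in P_n^\tau$ by
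\begin{equation}\label{eq:nu}
  \nu_a:=\sum_{v:\,a_v=a}\mu_v.
\end{equation}
Let $H\in\cR(\Omega)$, and let $e_Iz_{a_1}\cdots z_{a_k}$ be a nonzero monomial with $I\subseteq[n]$. Its coefficient in $H$ and the coefficient of $e_I\mu_1\cdots\mu_k$ in $H(\nu)$ differ by a nonzero integer factor. In particular, $H$ is determined by its values on finitary tuples.

Let $\cD$ be the polynomial ring over $\Omega$ in the operators $\delta_a:=\partial/\partial z_a$ for which $z_a$ has even degree. We give $\delta_a$ the charge of $z_a$ and write $\cD_\chi$ for the part of charge $\chi$. The \emph{excess} of a monomial is
\[
  \ex(\delta_{a_1}\cdots\delta_{a_k}):=\sum_{v=1}^k\Big(\tfrac12\deg z_{a_v}-1\Big)\geq0.
\]

For a neutral pair $\{i,i'\}$, let $\Theta_{ii'}$ be the map that first applies $1+\partial_{i'}\partial_i$ and then sets $e_i$ and $e_{i'}$ to zero. If $y_0,\ldots,y_3$ do not involve these two variables, then
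\begin{equation}\label{eq:theta}
  \Theta_{ii'}(y_0+e_iy_1+e_{i'}y_2+e_ie_{i'}y_3)=y_0+y_3.
\end{equation}
By Lemma~\ref{lm:ops}, this map preserves every $G$-variety.

\begin{lemma}\label{lm:graph}
Let $D\neq1$ be a monomial in $\cD_0$, and let $0\leq j\leq\ex(D)+1$, $N\geq n$ and $t\in\Omega$. There exist a finitary $\nu\in P_n^\tau(\Omega)$, a composition $\Theta$ of maps $\Theta_{ii'}$, and a neutral monomial $\alpha$ of degree $2j$ independent of $t$, all involving only indices greater than $N$, such that
\[
  \Theta\big(H(\omega+\nu)\big)=H(\omega)+t\,\alpha\cdot(DH)(\omega)
\]
for all $H\in\cR(\Omega)$ and all $\omega\in P_n^\tau(\Omega)$ involving only indices at most $N$.
\end{lemma}

\begin{proof}
Write $D=\delta_{a_1}\cdots\delta_{a_k}$, and define $\mu_v$ and $\nu$ as in \eqref{eq:nu}, using indices greater than $N$. The $\mu_v$ are even and square to zero, so Taylor's formula reads
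\begin{equation}\label{eq:taylor}
  H(\omega+\nu)=\sum_{T\subseteq[k]}\Big(\prod_{v\in T}\mu_v\Big)\cdot\Big(\Big(\prod_{v\in T}\delta_{a_v}\Big)H\Big)(\omega).
\end{equation}

Since $D$ is neutral, the indices in $\mu_1\cdots\mu_k$ can be partitioned into neutral pairs. Such a partition defines a graph on $[k]$, with loops and multiple edges allowed: a pair joins the vertices whose monomials contain its two indices. Vertex $v$ has the positive even valency $\deg z_{a_v}$. Hence every component has an edge, and removing one edge does not disconnect its component.

Suppose that $\{i,i'\}$ and $\{l,l'\}$ are edges in different components, labelled so that $i$ and $l$ have the same charge. Replacing them by $\{i,l'\}$ and $\{l,i'\}$ merges the two components. We may therefore choose the partition so that the graph is connected.

The graph has $k+\ex(D)$ edges, and a spanning tree has $k-1$. So we can delete $j$ edges and keep it connected. Let $\alpha$ be the product of the variables in the deleted edges, and let $\Theta$ be the composition of the $\Theta_{ii'}$ over the remaining edges. By \eqref{eq:theta}, $\Theta$ kills the term of \eqref{eq:taylor} indexed by $T$ whenever a remaining edge has exactly one end in $T$. By connectedness, only $T=\emptyset$ and $T=[k]$ survive, and they contribute $H(\omega)\pm\alpha\cdot(DH)(\omega)$. Finally, replace $\mu_1$ by $\pm t\mu_1$.
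\end{proof}

\subsection{The differential equations}

Let $X$ be a proper irreducible $G$-variety, with the data of Proposition~\ref{prop:local}. Take $\Omega$ to be an algebraic closure of $K(B)$, and regard $F$ as an element of $\cR(\Omega)$. Then $F(\omega)$ is an $\Omega$-point of $X[1/h]$ for every $\omega\in P_n^\tau(\Omega)$.

\begin{proposition}\label{prop:pde}
The space $\cD_0F$ is finite-dimensional over $\Omega$, and every monomial in $\cD_0$ of excess greater than $d$ annihilates $F$.
\end{proposition}

\begin{proof}
Let $\omega$ be finitary, and apply Lemma~\ref{lm:graph} to $H=F$. Since $\Theta$ preserves $X$, the line $F(\omega)+t\,\alpha\cdot(DF)(\omega)$ lies in $X$. Hence
\begin{equation}\label{eq:tangent}
  \alpha\cdot(DF)(\omega)\in T_{F(\omega)}X.
\end{equation}

First take $j=0$, so that $\alpha=1$. Then \eqref{eq:tangent} also holds for $D=1$, because $X$ is a cone, and by linearity it holds for all $D\in\cD_0$. If $DF$ has no terms of degree at most $d$, then Proposition~\ref{prop:local}(2) gives $(DF)(\omega)=0$ for all finitary $\omega$, so that $DF=0$. Thus truncation in degree $d$ embeds $\cD_0F$ into a finite-dimensional space.

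Now let $D$ be a monomial of excess greater than $d$, and take $j=\ex(D)+1$. Then $\deg\alpha>d$, so the tangent vector \eqref{eq:tangent} is zero. As $\alpha$ has no variable in common with $(DF)(\omega)$, we get $(DF)(\omega)=0$, and again $DF=0$.
\end{proof}

\begin{proposition}\label{prop:solve}
We have
\begin{equation}\label{eq:F}
  F=\Big[\sum_{i=1}^ru_i\exp(\lambda_i)\Big]_0,
\end{equation}
where the $u_i\in\cR(\Omega)$ are polynomials and the $\lambda_i$ are distinct $\Omega$-linear combinations of the variables $z_a$ of degree $2$.
\end{proposition}

\begin{proof}
Let $\mathfrak j\subseteq\cD_0$ be the annihilator of $F$. By Proposition~\ref{prop:pde}, it has finite codimension and contains all neutral monomials of excess greater than $d$. Write $F=\sum_\xi\xi F_\xi$, where $\xi$ runs over the finitely many monomials in the variables of odd degree and $F_\xi$ is a series in those of even degree. Each $F_\xi$ is annihilated by $\mathfrak j$ and has a single charge $\chi$, opposite to that of $\xi$. It suffices to write $F_\xi$ as the charge-$\chi$ part of a sum of the required form.

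The pairing $(D,H)\mapsto(DH)(0)$ identifies the series in the even variables with the linear functions on $\cD$. The linear function $\phi$ given by $F_\xi$ vanishes on $\mathfrak j\cD$ and on $\cD_{\chi'}$ for all $\chi'\neq\chi$.

By Dickson's lemma, $\cD_\chi$ is generated as a $\cD_0$-module by finitely many monomials. So there is an $M$ such that all monomials of charge $\chi$ and excess at least $M$ lie in $\mathfrak j\cD$. Let $Q$ be the quotient of $\cD$ by $\mathfrak j\cD$ and by all monomials of excess at least $M$. Then $\phi$ factors through $Q$, and the image $Q_\chi$ of $\cD_\chi$ in $Q$ is finite-dimensional.

By Krull's intersection theorem, the ideals of finite codimension in the finitely generated algebra $Q$ have intersection zero. They are closed under finite intersections, so one of them, say $\mathfrak b$, meets $Q_\chi$ in zero. Extend $\phi|_{Q_\chi}$ to a linear function on $Q/\mathfrak b$, and let $H$ be the corresponding series. Then the charge-$\chi$ part of $H$ is $F_\xi$, the space $\cD H$ is finite-dimensional, and $\delta_a^MH=0$ whenever $\deg z_a>2$.

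Decompose $H$ into simultaneous generalised eigenvectors of the $\delta_a$ in $\cD H$. A generalised eigenvector with eigenvalues $t_a$ is a polynomial times $\exp(\sum_at_az_a)$. Here $t_a=0$ whenever $\deg z_a>2$, since $\delta_a$ is then nilpotent on $\cD H$.
\end{proof}

Adjoin to $K[B]$ the finitely many coefficients of the $u_i$ and the $\lambda_i$, as well as the inverse of one nonzero coefficient of each $\lambda_i-\lambda_j$ with $i\neq j$. This gives an irreducible affine variety $B'$ with a dominant morphism to $B$. Its image contains a nonempty open set $B_0$. Taking $U$ to be the image of $B_0\times P_n^\tau$ in $X$, we obtain the following.

\begin{corollary}\label{cor:open}
Identity \eqref{eq:F} holds over $K[B']$, and for each $b\in B'$ the $\lambda_i(b)$ are distinct. There is a nonempty open set $U\subseteq X$ all of whose points have the form $F(b;\omega)$ with $b\in B'$ and $\omega\in P_n^\tau$.\qed
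\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

(1) Suppose that $X:=\overline{Gx}$ is proper. It is irreducible, being the closure of an increasing union of irreducible sets. Some translate $gx$ lies in the set $U$ of Corollary~\ref{cor:open}, and so $gx=[y]_0$ for an exponential polynomial $y$. The space of exponential polynomials is stable under the operators $e_i$ and $\partial_i$, and hence under $G$. Thus $x=[g^{-1}y]_0$ has the required form.

Conversely, if $x$ is the neutral part of an exponential polynomial, then there is an $r$ with $\kappa(\pi_Nx)\leq r$ for all $N$. For $N\geq n$ and $g\in G_N$ we have $\pi_n(gx)=\pi_n(g\pi_Nx)$, so $\kappa\leq r$ on $\pi_n(Gx)$. By \eqref{eq:dim}, this set is not dense in $S_n$ for large $n$.

(2) By Theorem~\ref{thm:noeth} we may assume that $X$ is irreducible and that the claim holds for all smaller $G$-varieties, in particular for $X\setminus GU$. In \eqref{eq:F} the number of terms and the degrees of the $u_i$ are fixed. Applying $\pi_N$ to this expression bounds $\kappa$ on $U\cap S_N$ independently of $N$. Since $G$ preserves finitary points and $\kappa$, the same bound holds on the finitary points of $GU$.\qed

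\section{Classification of half-spin varieties}\label{s:class}

In this section we are in the spin case and prove Theorem~\ref{thm:B}. What remains to be shown is that the summands in \eqref{eq:F} can be moved independently without leaving $X$.

\subsection{Separating the summands}

Keep the notation of Corollary~\ref{cor:open}. The series $\exp(\lambda_i)$ are even, so after replacing each $u_i$ by its even part we have $F=\sum_iu_i\exp(\lambda_i)$. We regard $u_i$ as a polynomial in the $z_a$ and in $n$ further variables $e_1,\ldots,e_n$ of degree $1$. Fix $b\in B'$ and put $H_i:=u_i(b)\exp(\lambda_i(b))\in\cR(K)$.

\begin{lemma}\label{lm:sep}
Let $Y\subseteq S^r$ be the closure of the set of tuples
\begin{equation}\label{eq:y}
  y=(gH_1(\omega),\ldots,gH_r(\omega)),\qquad g\in G,\ \omega\in P_n^\tau\text{ finitary}.
\end{equation}
Then $Y=\Osc(u_1(b))\times\cdots\times\Osc(u_r(b))$.
\end{lemma}

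\begin{proof}
The inclusion $\subseteq$ holds because multiplication with the exponential of a finitary $2$-form is an element of $G$.

We next show that $Y$ is stable under $G^r$. We use \S\ref{ss:graph} with $\Omega=K$; note that $\cD=\cD_0$ in the spin case. Take $y$ as in \eqref{eq:y}, and let $N\geq\max(n,2)$ bound the indices in $g$ and $\omega$. Apply Lemma~\ref{lm:graph} to a monomial $D\neq1$, with $j=1$. Both $\Theta$ and multiplication with $\alpha$ commute with $g$, so $Y$ contains
\[
  \big(gH_i(\omega)+t\,\alpha\cdot g(DH_i)(\omega)\big)_{i}
\]
for all $t\in K$. Substituting $e_1,e_2$ for the two factors of $\alpha$, we find that
\[
  \big(e_1e_2\cdot g(DH_i)(\omega)\big)_i\in T_yY.
\]
This also holds for $D=1$, since $e_1e_2\in\g$, and hence for all $D\in\cD$.

As the $\lambda_i(b)$ are distinct, the $H_i$ are annihilated by powers of distinct maximal ideals of $\cD$. By the Chinese remainder theorem, some $D$ fixes $H_1$ and annihilates the other $H_i$. So the vector field $y\mapsto(e_1e_2y_1,0,\ldots,0)$ is tangent to $Y$ at a dense set of points, and therefore preserves the ideal of $Y$.

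Consider all $\xi\in\so(V_\infty)$ whose action on the first factor preserves that ideal. They form a Lie ideal, because $Y$ is stable under the diagonal action. It contains $e_1e_2$, and $\so(V_\infty)$ is simple, so it is all of $\so(V_\infty)$. Thus $Y$ is stable under $\Spin(V_\infty)$ acting on the first factor, and by \S\ref{ss:cases} also under scaling that factor. The other factors are treated in the same way.

We may now multiply the $i$-th entry of $(H_i(\omega))_i$ with $\exp(-\lambda_i(b;\omega))$. This shows that $(u_i(b;\omega))_i\in Y$ for all finitary $\omega$. For each $i$, choose arbitrary finitary $1$-forms $\ell^{(i)}_1,\ldots,\ell^{(i)}_n$ and a finitary tuple $\omega^{(i)}$ of forms of types $\tau$. Let $\omega$ be the sum of copies of $\omega^{(1)},\ldots,\omega^{(r)}$, written in disjoint sets of variables with indices greater than $n$. To the $i$-th entry apply the substitution that sends $e_j$ to $\ell^{(i)}_j$ for $j\leq n$, restores the $i$-th copy to $\omega^{(i)}$, and kills the other copies.

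By Lemma~\ref{lm:ops} the result lies in $Y$. So $Y$ contains every tuple whose $i$-th entry is a value of $u_i(b)$ on finitary forms. Finitary forms are dense among all forms, and $Y$ is closed and $G^r$-stable, so $\supseteq$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $X$ be proper and irreducible. The sum of the entries of \eqref{eq:y} is $gF(b;\omega)\in X$. By Lemma~\ref{lm:sep}, the set
\[
  X^b:=\Osc(u_1(b))+\cdots+\Osc(u_r(b))
\]
is therefore contained in $X$, and it contains $F(b;\omega)$ for all $\omega$. By Corollary~\ref{cor:open}, the union of the $X^b$ over $b\in B'$ contains $U$, so it is dense in $X$. If $X=\overline{Gx}$, then some translate of $x$ lies in $U$, hence in one $X^b$, and this $X^b$ is already dense.

Conversely, let $X$ be a set of the form given in the theorem. It is the closure of an increasing union of irreducible sets, obtained by letting $b$ vary and restricting the forms and group elements to the first $N$ variables. So it is irreducible. Furthermore, $\pi_N(\Osc(u))\subseteq O_N^{k}$ if $u$ has degree at most $k$. Hence $X$ is proper by \eqref{eq:dim}.\qed

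\section{Universality and applications}\label{s:appl}

\subsection{Universality}

After relabelling, we may assume that a finite index set $A$ consists, for each charge, of the first few indices of that charge. We do so in this subsection and the next. The following lemma is a variant of the last lemma of \cite{CDEST}.

\begin{lemma}\label{lm:cell}
If $[m]\subseteq A$ and $x\in S_A$, then $\pi_m(Gx)\subseteq\overline{\pi_m(G_Ax)}$.
\end{lemma}

\begin{proof}
Let $A\subseteq[N]$. A general element of $G_N$ has the form $g=t\exp(q)\,\gamma\,\exp(q')$, where $t\in K^*$, $\gamma\in L_N$, and $q,q'$ are linear combinations of the operators $e_ie_j$, respectively $\partial_i\partial_j$, for neutral pairs. Terms of $q'$ with an index outside $A$ act as zero on $S_A$, and terms of $q$ with an index outside $A$ are killed by $\pi_m$. For general $\gamma$, the map $\pi_m\circ\gamma$ is surjective on the $1$-forms in $\Lambda_A$, so it agrees on $\Lambda_A$ with $\pi_m\circ\gamma'$ for some $\gamma'\in L_A$. Hence $\pi_m(gx)\in\pi_m(G_Ax)$ for general $g\in G_N$.
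\end{proof}

\begin{lemma}\label{lm:witness}
Let $m$ be even, put $m':=m+2\dim S_m$, and let $y\in S_m$. There is a $w\in S_{m'}$ with $\pi_m(w)=y$ and $\pi_m(\g_{m'}w)=S_m$. Consequently, $G_{m'}\cdot(S_{m'}\cap\pi_m^{-1}(y))$ contains a dense open subset of $S_{m'}$.
\end{lemma}

\begin{proof}
Partition $[m']\setminus[m]$ into neutral pairs $\{i_I,j_I\}$, one for each neutral $I\subseteq[m]$, and set $w:=y+\sum_Ie_{i_I}e_{j_I}e_I$. Then $\pi_m(\partial_{j_I}\partial_{i_I}w)=e_I$. It follows that the action map $G_{m'}\times(S_{m'}\cap\pi_m^{-1}(y))\to S_{m'}$ has surjective differential at $(1,w)$.
\end{proof}

\begin{theorem}\label{thm:univ}
For every even $m$ there is an $r$ such that, whenever $x\in S_A$ and $\kappa(x)>r$, we have $[m]\subsetneq A$ and $\pi_m(G_Ax)=S_m$.
\end{theorem}

\begin{proof}
Let $m'$ be as in Lemma~\ref{lm:witness}, and consider
\[
  Z:=\{x\in S\mid\pi_{m'}(\g\cdot gx)\neq S_{m'}\text{ for all }g\in G\}.
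\]
This set is $G$-stable and is defined by the vanishing of determinants. By Lemma~\ref{lm:witness}, applied with $m'$ in place of $m$, it is proper. Theorem~\ref{thm:main}(2) gives a bound $r\geq m'$ for $\kappa$ on its finitary points.

Let $x\in S_A$ with $\kappa(x)>r$. Then $[m']\subseteq A$, since otherwise all elements of $S_A$ have degree at most $m'$. As $x\notin Z$, the map $G_N\to S_{m'}$, $g\mapsto\pi_{m'}(gx)$, has surjective differential at some point for large $N$. By Lemma~\ref{lm:cell}, $\pi_{m'}(G_Ax)$ is dense in $S_{m'}$. This set is also $G_{m'}$-stable, so by Lemma~\ref{lm:witness} it meets $\pi_m^{-1}(y)$ for every $y\in S_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Theorem~\ref{thm:univ} with $2m$ in place of $m$. In the Pl\"ucker case, the elements of $\pi_{2m}(G_Ax)$ are $m$-minors of $x$ by \S\ref{ss:cases}. In the spin case, project further to $S_m$. The scalars in $G_A$ are not needed there, because the one-dimensional torus in $\Spin(V_A)$ belonging to an index outside $[m]$ rescales $\pi_m$ by an arbitrary nonzero factor. The final assertion is Theorem~\ref{thm:main}(2).
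\end{proof}

\subsection{Singular hyperplane sections}

Let $Y_A$ be the closed $G_A$-orbit in $\mathbb P(S_A^*)$. It is a spinor variety in the spin case and a Grassmannian in the Pl\"ucker case, and each nonzero $x\in S_A$ defines a hyperplane section of it.

\begin{corollary}\label{cor:sing}
For every $k$ there is an $r$, independent of $A$, with the following property. If the singular locus of the hyperplane section defined by $x\in S_A$ is nonempty and has codimension at most $k$ in $Y_A$, then $x$ has osculating rank at most $r$.
\end{corollary}

\begin{proof}
Take $r$ from Theorem~\ref{thm:univ} for $m=2k+2$, and suppose that $\kappa(x)>r$. The map $\pi_m$ is the restriction of linear forms to the standard subvariety $Y_m\subseteq Y_A$. The Schubert classes of codimension at most $k$ are indexed by partitions of size at most $k$, which are strict in the spin case. They restrict to the Schubert classes of $Y_m$ with the same indices, so restriction of Chow groups is injective in these codimensions.

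A nonempty subvariety of $Y_A$ has a nonzero class. If its codimension is at most $k$, it therefore meets every translate of $Y_m$. Hence each $\pi_m(gx)$ with $g\in G_A$ vanishes to order at least two at some point of $Y_m$. By Bertini's theorem, this contradicts $\pi_m(G_Ax)=S_m$.
\end{proof}

\subsection{Secant varieties}

Let $\Sigma_r\subseteq S$ be the closure of the set of sums of $r$ elements of $G\cdot1$. Its finite levels are the cones over the $r$-th secant varieties of the isotropic Grassmannians in the spin case, and of the Grassmannians in the Pl\"ucker case.

The \emph{critical types} are $3$ in the spin case, and $(2,0)$ and $(0,2)$ in the Pl\"ucker case. For a critical type $\sigma$, let $T_\sigma\subseteq S$ be the set of all products $\beta\rho$, where $\rho$ is a finitary form of type $\sigma$. Here $\beta$ is a finitary $1$-form in the spin case, and a product of two finitary $1$-forms in the variables of the opposite charge in the Pl\"ucker case.

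\begin{proposition}\label{prop:secant}
A $G$-variety that contains no $T_\sigma$ is contained in some $\Sigma_r$.
\end{proposition}

\begin{proof}
Such a variety $X$ is proper, and we may assume that it is irreducible. Take the data of Proposition~\ref{prop:local}. Every $z_a$ occurs in $F$, because the parametrisation is injective.

We claim that no $\tau_a$ is componentwise at least a critical type $\sigma$. Suppose otherwise. Choose $b\in B$ and a monomial $e_Iz_{a_1}\cdots z_{a_k}$ with $a_1=a$ that occurs in $F(b)$. Let $\rho$ be any finitary form of type $\sigma$ in variables with indices greater than $n$. Define $\nu$ by \eqref{eq:nu}, except that $\mu_1:=\mu_1'\rho$. Here $\mu_1',\mu_2,\ldots,\mu_k$ are monomials in disjoint sets of variables not occurring in $\rho$, and $\mu_1'$ has type $\tau_a-\sigma$. Write $e_J=\pm e_I\mu_1'\mu_2\cdots\mu_k$.

In $F(b;\nu)\in X$, set the $e_i$ with $i\in[n]\setminus I$ to zero, multiply the $e_i$ with $i\in J$ by $t$, divide by $t^{|J|}$, and let $t\to\infty$. The limit lies in $X$ and is a linear combination of the products $e_I\mu_1^j\mu_2\cdots\mu_k$ that are divisible by $e_J$. Only $j=1$ contributes. This is clear if $\mu_1'\neq1$. If $\mu_1'=1$, it follows from neutrality, together with $\rho^2=0$ in the spin case. By the observation after \eqref{eq:nu}, the limit is a nonzero multiple of $e_J\rho$.

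Use the operators $\partial_i\partial_j$ to remove neutral pairs from $J$ until none is left. One index remains in the spin case, and two indices of the charge opposite to that of the variables of $\rho$ remain in the Pl\"ucker case. Applying substitutions now gives $T_\sigma\subseteq X$. This contradiction proves the claim.

So every $z_a$ has degree at most $2$, and those of degree $2$ are neutral. The $\lambda_i$ in \eqref{eq:F} are then neutral, and every neutral monomial in $u_i$ is a product of neutral factors of degree $2$. Thus, for $b\in B'$ and finitary $\omega$, the point $F(b;\omega)$ is a linear combination of a bounded number of terms $q_1\cdots q_l\exp(q_0)$, where $l$ is bounded and the $q_j$ are finitary neutral $2$-forms. Finally,
\[
  q_1\cdots q_l\exp(q_0)=\lim_{t\to0}\,t^{-l}\exp(q_0)\prod_{j=1}^l\big(\exp(tq_j)-1\big)\in\Sigma_{2^l}.
\]
Hence a dense subset of $X$ lies in a single $\Sigma_r$.
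\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
In the spin case, (1) implies (2) by counting parameters. Next, (2) implies (3), because the products of $e_1$ with $3$-forms span a subspace of $S_n$ of dimension $\binom{n-1}3$. Proposition~\ref{prop:secant} shows that (3) implies (1).

In the Pl\"ucker case, the $r$-th secant variety in $\Wedge^2W$ consists of the forms of rank at most $2r$, so any Pl\"ucker variety contained in it is bounded. Conversely, let $X$ be the limit of a Pl\"ucker variety. If $A^-=\{1,3\}$ and $\rho$ is a $2$-form in the variables with even index, then the identification in \S\ref{ss:cases} sends $e_1e_3\rho$ to a copy of $\pm\rho$ in $\Wedge^2W_A$. So if $X$ contains the corresponding $T_\sigma$, its instance in $\Wedge^2W$ is all of $\Wedge^2W$ for every $W$. The same follows for the other critical type, since Pl\"ucker varieties are by definition preserved by Hodge duality. Hence a bounded Pl\"ucker variety contains no $T_\sigma$, and Proposition~\ref{prop:secant} applies.
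\end{proof}

\begin{remark}
Condition (2) of Theorem~\ref{thm:D} has no analogue for Pl\"ucker varieties. The closures of the sets of degree-$p$ components $w_1\cdots w_kq^j$ of pure spinors form a Pl\"ucker variety whose dimension is at most quadratic in $\dim W$. It contains every $2$-form, so it lies in no secant variety of the Grassmannian.
\end{remark}

\end{document}
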